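\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\uL}{\underline{\Lambda}}
\newcommand{\bm}{\overline{m}}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[1]{\smallbreak\noindent\underline{\bf #1}}

\title[Blow-up for the Navier-Stokes-Korteweg system]{Finite-time blow-up for the compressible Navier-Stokes-Korteweg system with vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the compressible Navier-Stokes-Korteweg system with constant viscosity and capillarity coefficients when the density is allowed to vanish. Unique local strong solutions are constructed in two and three dimensions. In the plane, we prove that every radial solution whose initial density vanishes at the origin, or on a disc around it, and increases nearby blows up in finite time. This holds for all values of the coefficients and all energetically stable far-field states, including those with zero sound speed. The data may be smooth, at rest and of arbitrarily small energy, a regime in which solutions without capillarity are global. In three dimensions, such a solution either blows up in finite time or has an unbounded velocity gradient in $L^2$.
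\end{abstract}
\maketitle

\section{Compressible Navier-Stokes-Korteweg system with vacuum}

This paper deals with the formation of singularities for the system
\begin{equation}\label{NSK}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)=\cL u+\kappa\rho\nabla\Delta\rho,\\
&(\rho,u)|_{t=0}=(\rho_0,u_0)
\end{aligned}\right.
\end{equation}
in $\R^d$, $d=2,3$. Here $\rho\ge0$ is the density, $u$ is the velocity, $P$ is the pressure and $\cL u=\mu\Delta u+(\mu+\lambda)\nabla\dv u$. The coefficients are constants with
\[
\mu>0,\qquad \nu:=\lambda+2\mu>0,\qquad \kappa>0,
\]
and $(\rho,u)$ tends to $(\rho_*,0)$ at infinity for some $\rho_*>0$. In the form due to J. E. Dunn and J. Serrin \cite{DS}, this is the standard diffuse interface model of a liquid and its vapor.

Close to a constant state, capillarity has a regularizing effect. Smooth solutions were obtained by H. Hattori and D. Li \cite{HL1,HL2}, and solutions in critical Besov spaces by R. Danchin and B. Desjardins \cite{DD}. N. Chikami and T. Kobayashi \cite{CK} used the parabolic smoothing of both unknowns to prove global existence and decay, also when $P'(\rho_*)=0$ and $d\ge3$. The recent results for large oscillations concern coefficients which depend on the density, with a capillarity that is singular at vacuum. For such models, global strong solutions are constructed in \cite{HMZ,GHMZ}, radial ones outside a ball in \cite{CJ}, and imploding ones in \cite{GH}. These methods do not cover constant coefficients.

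Without capillarity, X. Huang, J. Li and Z. Xin \cite{HLX} proved that smooth data of small energy give global classical solutions in $\R^3$, even if the density oscillates strongly and vanishes. See \cite{Luo} for the plane. Since capillarity smooths the density, one might expect the same for \eqref{NSK}. We show that this is false. A hole in the fluid is compressed by the surrounding density gradient, the gradient steepens as the hole shrinks, and in the plane this process leads to a singularity in finite time.

To our knowledge, this is the first blow-up theorem for \eqref{NSK} with constant coefficients and $\rho_*>0$. The virial arguments of \cite{Xin,XY}, adapted to Korteweg fluids in \cite{ZT}, need an isolated mass of fluid. The closest result is that of X. Huang, Z. Xin and W. Yan \cite{HXY} on radial solutions of the planar non-resistive MHD equations. It requires a vacuum disc carrying a magnetic field, whereas a single vacuum point is enough here.

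The proof is a comparison argument, although \eqref{NSK} is a third-order system. We find a combination of the density and a primitive of the momentum which satisfies a scalar parabolic inequality with a positive nonlocal source. This builds on the effective flux identity of \cite{KS,Hoff}, and on the use of primitives of effective velocities by C. Burtea and B. Haspot \cite{BH} in one dimension. We then use a barrier which is almost homogeneous of degree one in $|x|$, so that the source dominates all local terms. Making a nonlocal term dominant through a small exponent is an idea of T. Elgindi \cite{El}. The picture resembles the focusing of holes in the porous medium equation \cite{AG}.

\subsection{Notations and function spaces}
We write $\|\cdot\|$ for the norm of $L^2(\R^d)$, $H^s$ for the Sobolev spaces, $H^\infty$ for their intersection, and $\dot B^s_{2,q}$ for the homogeneous Besov spaces. Subscripts $t,r,m$ denote derivatives, and $D_t:=\partial_t+u\cdot\nabla$. The relation $X\cong Y$ means $cX\le Y\le CX$. We set
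\[
N:=\|\rho-\rho_*\|_{H^3}+\|u\|_{H^2}.
\]

\begin{definition}
A solution of \eqref{NSK} with $\rho\ge0$ is a \emph{strong solution} on $[0,T]$ if
\begin{gather*}
\rho-\rho_*\in C([0,T];H^2)\cap L^\infty(0,T;H^3),\qquad \sqrt\rho\,u_t\in L^\infty(0,T;L^2),\\
u\in C([0,T];H^1)\cap L^\infty(0,T;H^2)\cap L^2(0,T;H^3),\qquad u_t\in L^2(0,T;H^1).
\end{gather*}
The data are \emph{admissible} if $\rho_0\ge0$, $(\rho_0-\rho_*,u_0)\in H^3\times H^2$ and $\cL u_0=\sqrt{\rho_0}\,h_0$ for some $h_0\in L^2$.
\end{definition}

The last condition is the usual compatibility condition at vacuum. It holds if $u_0=0$.

\subsection{Assumptions and main results}
Throughout the paper we assume that
\begin{equation}\label{P1}
P\in C^1([0,\infty))\cap C^\infty((0,\infty)),\qquad \rho P''(\rho)\ \text{is bounded near }\rho=0.
\end{equation}

\subsubsection{Local existence}
\begin{thm}\label{t:loc}
Let $d=2,3$. For admissible data, \eqref{NSK} has a unique strong solution on a maximal interval $[0,T^*)$, $T^*>0$. If $T^*<\infty$, then
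\begin{equation}\label{blow}
\operatorname*{ess\,sup}_{0<t<T^*}\big(N(t)+\|\sqrt\rho\,u_t(t)\|\big)=\infty.
\end{equation}
\end{thm}

\subsubsection{Blow-up}
The energy is $\int(\frac12\rho|u|^2+W(\rho)+\frac\kappa2|\nabla\rho|^2)\,dx$, where
\[
W(\rho):=\rho\int_{\rho_*}^\rho\frac{P(s)-P(\rho_*)}{s^2}\,ds,\qquad W(0):=P(\rho_*)-P(0).
\]
We assume that the far-field state is energetically stable:
\begin{equation}\label{P2}
W(\rho)>0\quad\text{for all }\rho\ge0,\ \rho\ne\rho_*.
\end{equation}
This holds for every strictly increasing pressure, in particular for $P=\rho^\gamma$ with $\gamma\ge1$. It allows $P'(\rho_*)=0$, and it allows non-monotone laws when $\rho_*$ is outside the coexistence region.

\begin{definition}
The data are \emph{radial} if $\rho_0=\rho_0(r)$ and $u_0=u_0(r)x/r$, where $r=|x|$. Radial data have a \emph{central vacuum} if there are $a_0\ge0$ and $\delta>0$ such that $\rho_0=0$ on $[0,a_0]$, and $\rho_0$ is positive and nondecreasing on $(a_0,a_0+\delta]$.
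\end{definition}

Nothing is required of the shape of $\rho_0$ for $r>a_0+\delta$. For a smooth density, the condition holds whenever $\rho_0$ has a zero of finite order at the origin. The main result is the following.

\begin{thm}\label{t:2d}
Let $d=2$ and assume \eqref{P2}. For all admissible radial data with a central vacuum, the solution given by Theorem \ref{t:loc} blows up in finite time. More precisely, $T^*\le T_0<\infty$, where $T_0$ depends only on $\nu,\kappa,P,\rho_*$, the initial energy, $\|\rho_0u_0\|_{L^\infty}$ and the mass in $\{r\le a_0+\delta\}$.
\end{thm}

\begin{thm}\label{t:3d}
Let $d=3$ and assume \eqref{P2}. For all admissible radial data with a central vacuum, either $T^*<\infty$ or $\sup_{t\ge0}\|\nabla u(t)\|=\infty$.
\end{thm}

The solutions of \cite{HLX} are global with $\nabla u\in L^\infty(0,\infty;L^2)$. Hence that theorem fails for every $\kappa>0$, since data with a central vacuum can have arbitrarily small energy.

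For $d=2$ and $P'(\rho_*)>0$, data with $u_0=0$ and $\rho_0-\rho_*$ small in $\dot B^0_{2,1}\cap\dot B^1_{2,1}$ give global solutions \cite{DD,CK}. The next statement shows that the last index cannot be raised. It also shows that positive solutions satisfy no a priori estimate in $H^3\times H^2$ which is independent of $\inf\rho_0$.

\begin{cor}\label{c:small}
Let $d=2$, assume \eqref{P2}, and let $q>1$.
\begin{enumerate}
\item[(i)] There are data with $u_0=0$ and $\rho_0-\rho_*\in C_c^\infty$, positive except at one point, such that $T^*<\infty$, while the energy and the norm of $\rho_0-\rho_*$ in $\dot B^0_{2,1}\cap\dot B^1_{2,q}$ are arbitrarily small.
\item[(ii)] For such $\rho_0$, consider the smooth solutions with data $((1-\eta)\rho_0+\eta\rho_*,0)$, $0<\eta<1$, and lifespans $T_\eta$. Then the supremum of $N(t)$ over $t<\min(T_\eta,T_0+1)$ tends to infinity as $\eta\to0$.
\end{enumerate}
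\end{cor}

\begin{rem}
The planar solutions are also three-dimensional solutions of finite energy on $\R^2\times\mathbb T$ which blow up in finite time. Three questions are not settled here: whether the second alternative of Theorem \ref{t:3d} can occur, what happens without symmetry, and whether a planar solution with $\inf\rho_0>0$ can break down.
\end{rem}

The paper is organized as follows. Theorem \ref{t:loc} is proved in the second section. In the third section we derive the scalar inequality for radial solutions. The fourth section contains the proofs of Theorems \ref{t:2d} and \ref{t:3d} and of Corollary \ref{c:small}. Some auxiliary facts are gathered in the Appendix.

\section{Local problem}

We follow the scheme of Y. Cho, H. J. Choe and H. Kim \cite{CCK} for the case $\kappa=0$. The capillary term has to be cancelled against the continuity equation at each level.

\subsection{Estimates independent of the lower bound of the density}
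Set
\[
M:=\|\rho-\rho_*\|_{H^2}+\|u\|_{H^1},\quad
\cE_1:=\|\sqrt\rho\,u_t\|^2+\kappa\|\nabla\rho_t\|^2,\quad
\cE_2:=\kappa\|\nabla\Delta\rho\|^2.
\]
We write $C_M$ and $C_N$ for nondecreasing functions of $M$ and of $N$ which do not depend on $\inf\rho$.

\begin{lem}\label{l:apriori}
The smooth positive solutions of Lemma \ref{l:smooth} satisfy
\begin{align}
&\cE_1'+c\|\nabla u_t\|^2\le C_N(1+\cE_1+\|\nabla^3u\|),\label{e1}\\
&\cE_2'+c\|\nabla^3u\|^2\le C_M\|\nabla u_t\|^2+C_N(1+\cE_1),\label{e2}\\
&N\le C_M(1+\cE_1+\cE_2)^{1/2}.\label{e3}
\end{align}
\end{lem}

\begin{proof}
We use $H^1\subset L^3\cap L^6$, $H^2\subset L^\infty$, and $-\int\cL v\cdot v\ge\min(\mu,\nu)\|\nabla v\|^2$. The continuity equation and Lemma \ref{l:poincare} give
\begin{equation}\label{ut}
\|\rho_t\|_{H^1}\le C_N,\qquad \|u_t\|_{H^1}\le C_M(\cE_1^{1/2}+\|\nabla u_t\|).
\end{equation}
Differentiating the momentum equation in time and testing with $u_t$, we obtain
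\begin{align*}
\frac12\frac d{dt}\|\sqrt\rho\,u_t\|^2-\int\cL u_t\cdot u_t
={}&-2\int\rho(u\cdot\nabla u_t)\cdot u_t-\int\big((\rho u)_t\cdot\nabla u\big)\cdot u_t\\
&+\int P'(\rho)\rho_t\dv u_t+\kappa\int\rho_t\nabla\Delta\rho\cdot u_t+\kappa\int\rho\nabla\Delta\rho_t\cdot u_t.
\end{align*}
By H\"older's inequality and \eqref{ut}, the first four terms on the right are bounded by $C_N(1+\cE_1^{1/2})\|u_t\|_{H^1}$. Since $-\dv(\rho u_t)=\rho_{tt}+\dv(\rho_tu)$, the last integral equals
\[
-\frac12\frac d{dt}\|\nabla\rho_t\|^2-\int\nabla\rho_t\cdot\nabla\dv(\rho_tu).
\]
After an integration by parts in the transport term, the remaining integral is bounded by
\[
C\|\nabla u\|_{L^\infty}\|\nabla\rho_t\|^2+C\|\rho_t\|_{L^6}\|\nabla^2u\|_{L^3}\|\nabla\rho_t\|\le C_N(1+\|\nabla^3u\|).
\]
Young's inequality now gives \eqref{e1}.

Next put $w:=\Delta\rho$, $v:=\Delta u$ and $F:=\rho u_t+\rho u\cdot\nabla u+\nabla P(\rho)$, so that
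\begin{equation}\label{ell}
\cL u+\kappa\rho\nabla w=F.
\end{equation}
Testing with $-\Delta v$ gives
\[
-\int\cL v\cdot v-\kappa\int\rho\nabla w\cdot\Delta v=\int\nabla F:\nabla v.
\]
We have $\Delta v_i=\partial_i\dv v+\partial_j(\partial_jv_i-\partial_iv_j)$. Integrating the second part by parts, and noting that $\nabla^2w$ is symmetric, we find
\[
\Big|\int\rho\nabla w\cdot(\Delta v-\nabla\dv v)\Big|\le C\|\nabla\rho\|_{L^\infty}\|\nabla w\|\|\nabla v\|.
\]
On the other hand, $-\nabla w_t-u\cdot\nabla\nabla w-\rho\nabla\dv v$ is a sum of products $\nabla^j\rho\,\nabla^{4-j}u$ with $j=1,2,3$. Each has $L^2$ norm at most $C_N(1+\|\nabla^3u\|)$. Therefore
\[
\Big|\frac12\frac d{dt}\|\nabla w\|^2+\int\rho\nabla w\cdot\Delta v\Big|\le C_N(1+\|\nabla^3u\|).
\]
Finally, \eqref{P1} and Lemma \ref{l:LV} give $\|\nabla^2P(\rho)\|\le C_N$, so that $\|\nabla F\|\le C_M\|u_t\|_{H^1}+C_N$. Together with \eqref{ut}, these estimates prove \eqref{e2}.

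By \eqref{ell} and $\|u\cdot\nabla u\|\le C\|u\|_{H^1}^{3/2}\|u\|_{H^2}^{1/2}$, we have
\[
\|\nabla^2u\|\le C_M\big(1+\cE_1^{1/2}+\cE_2^{1/2}+\|\nabla^2u\|^{1/2}\big),
\]
which implies \eqref{e3}.
\end{proof}

On a time interval where $M\le M_0$, take $\cE:=C_*\cE_1+\cE_2$ with $C_*=C_*(M_0)$ large. Then \eqref{e1} and \eqref{e2} give
\begin{equation}\label{e4}
\cE'+c\big(\|\nabla u_t\|^2+\|\nabla^3u\|^2\big)\le C_N(1+\cE).
\end{equation}

\subsection{Existence and uniqueness}
\begin{proof}[Proof of Theorem \ref{t:loc}]
Let $j_n$, $n\ge2$, be nonnegative mollifiers, and set
\[
\rho_0^n:=(1-\tfrac1n)\,j_n*\rho_0+\tfrac1n\rho_*,\qquad u_0^n:=j_n*u_0.
\]
By the Cauchy-Schwarz inequality,
\[
|\cL u_0^n|^2\le(j_n*\rho_0)(j_n*|h_0|^2)\le2\rho_0^n\,(j_n*|h_0|^2).
\]
By Lemma \ref{l:LV}, $\nabla P(\rho^n_0)/\sqrt{\rho^n_0}$ is bounded in $L^2$. Hence, for the corresponding smooth solutions, $M(0)$ and $\cE(0)$ are bounded in terms of $N(0)+\|h_0\|$, uniformly in $n$.

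Let $M_0:=\sup_nM(0)+1$. While $M\le M_0$, \eqref{e3} and \eqref{e4} bound $\cE$, $N$ and the $L^2$ norms in time of $\|u\|_{H^3}$ and $\|u_t\|_{H^1}$, on an interval independent of $n$. Since
\[
|M'|\le\|\rho_t\|_{H^2}+\|u_t\|_{H^1}\le C_N\|u\|_{H^3}+\|u_t\|_{H^1},
\]
the bound $M\le M_0$ persists on a possibly shorter interval $[0,T]$, also independent of $n$. There we have $\inf\rho^n\ge\inf\rho^n_0\exp(-\int_0^T\|\dv u^n\|_{L^\infty}dt)$, so by Lemma \ref{l:smooth} the solutions exist on $[0,T]$. By the Aubin-Lions lemma, a subsequence converges locally uniformly to a strong solution.

Let $(\rho,u)$ and $(\bar\rho,\bar u)$ be strong solutions with the same data. The differences $\varrho:=\rho-\bar\rho$ and $v:=u-\bar u$ satisfy
\begin{align*}
&\varrho_t+\dv(\rho v)+\dv(\varrho\bar u)=0,\\
&\rho D_tv-\cL v=\kappa\rho\nabla\Delta\varrho+\varrho G-\rho v\cdot\nabla\bar u-\nabla(P(\rho)-P(\bar\rho)),
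\end{align*}
where $G:=\kappa\nabla\Delta\bar\rho-\bar u_t-\bar u\cdot\nabla\bar u\in L^2(0,T;L^2)$. We test the first equation with $\varrho-\kappa\Delta\varrho$ and the second with $v$. The terms containing $\rho v\cdot\nabla\Delta\varrho$ cancel. Using Lemma \ref{l:poincare} and $|\int\varrho G\cdot v|\le\|\varrho\|_{L^3}\|G\|\|v\|_{L^6}$, we see that $Y:=\|\sqrt\rho\,v\|^2+\|\varrho\|^2+\kappa\|\nabla\varrho\|^2$ satisfies
\[
Y'+c\|\nabla v\|^2\le C(1+\|\bar u\|_{H^3}+\|G\|^2)Y.
\]
Hence $\varrho=0$ and $v=0$.

By the momentum equation and Lemma \ref{l:LV}, a strong solution is admissible at almost every time, with $\|h_0\|\le\|\sqrt\rho\,u_t\|+C_N$. The existence time found above depends only on a bound for $N+\|h_0\|$. This gives \eqref{blow}.
\end{proof}

We record two properties of strong solutions. First, $\nabla u\in L^2(0,T;L^\infty)$, so the flow of $u$ is well defined and along its trajectories
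\begin{equation}\label{flow}
\rho=\rho_0\exp\Big(-\int_0^t\dv u\Big).
\end{equation}
Second, testing the momentum equation with $u$ shows that the energy is nonincreasing.

\section{Radial problem}

From now on we assume \eqref{P2}, and the data are admissible and radial with a central vacuum. By uniqueness the solution is radial. We use the letter $u$ also for its radial component, so that $\dv u=u_r+(d-1)u/r$. On radial fields, $\cL=\nu\nabla\dv$. We take $(\nu^2/\kappa)^{1/3}$ as the unit of density and $(\nu\kappa)^{-1/3}$ as the unit of time. This reduces the problem to $\nu=\kappa=1$ and preserves \eqref{P1} and \eqref{P2}. There is a constant $E>0$, determined by the initial energy, such that
\begin{equation}\label{en}
\int_0^\infty(\rho u^2+\rho_r^2+W(\rho))\,r^{d-1}dr\le E\qquad(0\le t<T^*).
\end{equation}

If $d=3$, we assume in addition that
\begin{equation}\label{D}
D:=\sup_{t<T^*}\|\nabla u(t)\|<\infty.
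\end{equation}
Both theorems then amount to $T^*\le T_0<\infty$. We set
\[
m_1:=\min\Big\{1,\int_0^{a_0+\delta}\rho_0r^{d-1}dr\Big\}.
\]
Unless otherwise indicated, $c$ and $C$ depend only on $P$, $\rho_*$, $E$, $m_1$, $\|\rho_0u_0\|_{L^\infty}$ and, if $d=3$, on $D$.

\subsection{A primitive of the momentum}
The momentum equation reads
\begin{equation}\label{mom}
(\rho u)_t+\Sigma_r+\frac{d-1}r(\rho u^2+\rho_r^2)=0,\qquad
\Sigma:=\rho u^2+P(\rho)-\dv u-\rho\Delta\rho+\tfrac12\rho_r^2.
\end{equation}
Fix a smooth nonincreasing $\chi_0$ with $\chi_0=1$ on $[0,1]$ and $\chi_0=0$ on $[2,\infty)$. Let $\chi(r):=\chi_0(r/R)$, and define
\[
\Psi:=\int_r^\infty\chi\rho u\,ds,\qquad
\Pi:=(d-1)\int_r^\infty\chi\,(\rho u^2+\rho_s^2)\frac{ds}s,\qquad
\overline\Sigma(t):=-\int_0^\infty\chi'\,\Sigma\,ds.
\]
Multiplying \eqref{mom} by $\chi$ and integrating over $(r,\infty)$, we get $\Psi_t=\Sigma-\overline\Sigma-\Pi$ for $0<r\le R$. Since $u\Psi_r=-\rho u^2$ there, this is
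\begin{equation}\label{flux}
-\dv u-D_t\Psi=\rho\Delta\rho-\tfrac12\rho_r^2+\Pi+\overline\Sigma-P(\rho).
\end{equation}

The terms in \eqref{flux} have pointwise meaning. Indeed, on a compact interval $I\subset(0,\infty)$, interpolation and the one-dimensional Sobolev embedding show that $(\rho,u)$ is continuous in time with values in $C^2(I)\times C^1(I)$. Hence $\Sigma$, $\Pi$ and $\rho_t$ are continuous, and $\rho$ and $\Psi$ are of class $C^1$ in $t$ and $C^2$ in $r$, for $0<r\le R$.

\begin{lem}\label{l:R}
There are $R\ge1$, $c_0>0$ and $\rho_1\in(0,\frac12)$, depending only on $P,\rho_*,E$, such that for all $t<T^*$,
\begin{gather}
\tfrac12\rho_*\le\rho\le2\rho_*\quad\text{for }r\ge R/2,\qquad \int_0^R\rho\,r^{d-1}dr>1,\label{R1}\\
\overline\Sigma(t)-P(s)\ge c_0\quad\text{for }0\le s\le\rho_1.\label{R2}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{en},
\[
\Big|\int_{\rho_*}^{\rho(t,r)}\sqrt{W(s)}\,ds\Big|\le\int_r^\infty\sqrt{W(\rho)}\,|\rho_s|\,ds\le Er^{1-d}.
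\]
In view of \eqref{P2}, $\rho(t,r)\to\rho_*$ as $r\to\infty$, uniformly in $t$. This gives \eqref{R1} for large $R$.

With $v:=u+\rho\rho_r$, we have $\Sigma=P+\rho u^2+\frac32\rho_r^2-\dv v$. By \eqref{en} and \eqref{R1},
\[
\Big|\int\chi'\dv v\,dr\Big|=\Big|\int(\chi'r^{1-d})'\,v\,r^{d-1}dr\Big|\le CR^{-1-d/2},
\]
with $C$ depending only on $\rho_*$ and $E$. Since $-\chi'\ge0$ has integral one, $\overline\Sigma\ge P(\rho_*)-o(1)$ as $R\to\infty$, uniformly in $t$. As $P(\rho_*)-P(0)=W(0)>0$, we obtain \eqref{R2}.
\end{proof}

We fix $R,c_0,\rho_1$ and pass to the mass coordinate. For $m\in[0,m_1]$, let $r(t,m)$ be the trajectory starting from the point of $[a_0,a_0+\delta]$ at which $\int_0^r\rho_0s^{d-1}ds=m$. Put $a(t):=r(t,0)$. By \eqref{flow}, $\rho=0$ for $r\le a(t)$, and $\rho>0$ on the trajectories with $m>0$. Conservation of mass and \eqref{R1} give
\begin{equation}\label{vol}
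m=\int_0^{r(t,m)}\rho s^{d-1}ds,\qquad r(t,m)^d=a(t)^d+d\int_0^m\frac{ds}{\rho(t,s)},\qquad r(t,m)\le R.
\end{equation}
Here and below, $\rho,u,\Psi,\Pi$ are regarded as functions of $(t,m)$ when convenient. In these variables $D_t$ becomes $\partial_t$, and $\partial_r=\rho r^{d-1}\partial_m$.

\begin{lem}\label{l:Psi}
If $d=3$, then $|\Psi|\le C$. If $d=2$, then for $0<m\le m_1$,
\begin{equation}\label{Psi2}
|\Psi|\le C\Big(1+\log\frac1m\Big)^{3/4},\qquad \Psi_m=-\frac ur,\qquad \Pi(t,m)\ge\int_m^{m_1}\Psi_m^2\,ds.
\end{equation}
\end{lem}

\begin{proof}
For $d=3$, Hardy's inequality gives $\int_0^\infty u^2dr\le CD^2$ and $\int_0^\infty(\rho-\rho_*)^2dr\le CE$. The claim follows from the Cauchy-Schwarz inequality.

For $d=2$, \eqref{en} and \eqref{R1} give $\rho\le C(1+\log(2R/r))^{1/2}$ for $r\le2R$. Hence
\[
\Psi^2\le E\int_r^{2R}\rho\,\frac{ds}s\le C\Big(1+\log\frac{2R}r\Big)^{3/2},\qquad m\le Cr(t,m).
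\]
This proves the first estimate. The other two assertions follow from $\Psi_r=-\rho u$ and $dm=\rho r\,dr$.
\end{proof}

In both cases, for every $\eta>0$,
\begin{equation}\label{subpoly}
e^{|\Psi(t,m)|}\le C(\eta)\,m^{-\eta}\qquad(0<m\le m_1).
\end{equation}

\subsection{A scalar parabolic inequality}
For $0\le\rho\le\frac12$, let
\[
g(\rho):=\tfrac12\big(1+\sqrt{1-4\rho^3}\big).
\]
Then $g(1-g)=\rho^3$, $g'\le0$ and $0\le1-g\le2\rho^3$. Fix a smooth function $f$ on $(0,\infty)$ such that $\rho f'(\rho)=g(\rho)$ for $\rho\le\frac12$ and $f(\rho)-\log\rho$ is bounded on $(0,\infty)$. We define
\begin{equation}\label{Lam}
\Lambda:=f(\rho)-\Psi,\qquad\text{so that}\qquad \rho\cong e^{\Lambda+\Psi}.
\end{equation}

\begin{lem}\label{l:scalar}
At every point with $0<m<m_1$ and $\rho\le\rho_1$,
\begin{equation}\label{scalar}
\Lambda_t\ge(1-g(\rho))\big(\rho r^{2d-2}\Lambda_{mm}+2(d-1)r^{d-2}\Lambda_m\big)+\Pi+c_0.
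\end{equation}
If $a_0>0$, then
\begin{equation}\label{cavity}
-\frac d{dt}\log\big(a(t)^de^{\Psi(t,0)}\big)\ge\Pi(t,0)+c_0.
\end{equation}
\end{lem}

\begin{proof}
We compute in the variables $(t,r)$. Since $D_tf(\rho)=-g\dv u$, \eqref{flux} and \eqref{R2} give
\[
D_t\Lambda\ge(1-g)\dv u+\rho\Delta\rho-\tfrac12\rho_r^2+\Pi+c_0.
\]
From $\Lambda_r=g\rho_r/\rho+\rho u$ we obtain
\[
\dv u=\dv\Big(\frac{\nabla\Lambda}\rho\Big)-\frac g{\rho^2}\Delta\rho-\Big(\frac g{\rho^2}\Big)'\rho_r^2.
\]
Because $1-g=\rho^3/g$, the terms in $\Delta\rho$ cancel, and
\[
D_t\Lambda\ge(1-g)\dv\Big(\frac{\nabla\Lambda}\rho\Big)+\Big(\frac32-\frac{\rho g'}g\Big)\rho_r^2+\Pi+c_0.
\]
The coefficient of $\rho_r^2$ is positive. Moreover, $\dv(\rho^{-1}\nabla\Lambda)=\rho\,(r^{2d-2}\Lambda_m)_m$ and $r_m=1/(\rho r^{d-1})$. This proves \eqref{scalar}.

In the cavity $0<r<a(t)$, the density vanishes, and $\Psi$ and $\Pi$ do not depend on $r$. By \eqref{flux}, neither does $\dv u$, so it equals $\frac d{dt}\log a^d$. Then \eqref{cavity} follows from \eqref{flux} and \eqref{R2}.
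\end{proof}

\section{Proof of blow-up}

A Lipschitz density which vanishes at the origin satisfies $\rho\le Cm^{1/(d+1)}$. We shall push $\rho$ above a smaller power of $m$ in finite time.

\begin{proof}[Proof of Theorems \ref{t:2d} and \ref{t:3d}]
The argument involves three small parameters, $\alpha\in(0,\frac18]$, $A\in(0,1]$ and $b>0$, which are chosen in this order. Constants do not depend on them unless this is indicated. Set
\[
\theta:=\frac{2-d\alpha}{2(d+1)}\in\Big[\frac15,\frac1{d+1}\Big),\qquad p:=2+\frac2d,\qquad K:=4^{1/\alpha}.
\]
The exponent $\theta$ is chosen so that
\begin{equation}\label{theta}
2\theta-\tfrac2d(1-\theta)=-\alpha.
\end{equation}

\step{Step 1: The barrier.}
We first regularize the initial specific volume. Let
\[
V(m):=\int_0^m\frac{ds}{\rho_0(s)}\le\frac{R^d}d,\qquad \tau_0:=\frac1{\rho_0\sqrt V},\qquad
\sigma(m):=6\int_0^{m_1}\frac{s\,\tau_0(s)}{(m+s)^2}\,ds.
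\]
The function $\tau_0$ is nonincreasing, and its integral over $(0,m_1)$ is $2V(m_1)^{1/2}$. Since $6\int_0^ms(m+s)^{-2}ds=6\log2-3>1$, we have on $(0,m_1)$
\begin{equation}\label{sigma}
\tau_0\le\sigma\le\frac Cm,\qquad \int_0^{m_1}\sigma\le C,\qquad m|\sigma'|+m^2|\sigma''|\le8\sigma.
\end{equation}
Let $\ep(t)$ solve $\ep'=-b\,\ep^{1-\alpha/2}$ with $\ep(0)=m_1$. It reaches zero at the time
\[
T_0:=\frac{2m_1^{\alpha/2}}{\alpha b}.
\]
For $t<T_0$ and $0<m<m_1$, define
\[
\tau:=m^{-\theta}+\ep^{\frac23-\theta}m^{-\frac23}+\ep\,\sigma(m)+(m_1-m)^{-\frac12},\qquad \uL:=\log\frac A\tau.
\]
Write $\bm:=\max(m,\ep)$ and $\ell:=\min(m,m_1-m)$. Looking at the four terms separately and using \eqref{sigma}, we find
\begin{align}
&\tau\ge\bm^{-\theta}(\bm/m)^{2/3},\label{b1}\\
&\tau\le Cm^{-\theta}&&\text{for }\ep\le m\le m_1/2,\label{b2}\\
&\textstyle\int_0^m\tau\,ds\le C\bm^{1-\theta}&&\text{for }m\le m_1/2,\label{b3}\\
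&\ell\,|\uL_m|+\ell^2|\uL_{mm}|\le C.\label{b4}
\end{align}
Moreover, $\ep\,\partial_\ep\tau/\tau$ is at most $1$, and for $m>\ep$ it is at most $(\ep/m)^{2/3-\theta}+C\ep/m$. Hence
\begin{equation}\label{b5}
\uL_t\le Cb\,\ep^{-\alpha/2}(\ep/\bm)^{1/3}\le Cb\,\bm^{-\alpha/2}.
\end{equation}

Our aim is to propagate the inequalities
\begin{equation}\label{H}
\Lambda\ge\uL\ \text{ on }(0,m_1),\qquad a^de^{\Psi(t,0)}\le\ep/A.
\end{equation}
In Steps 2 to 4 we fix a time $t<\min(T^*,T_0)$ at which \eqref{H} holds, and omit it from the notation. We call $m\in(0,m_1)$ a \emph{contact point} if $\Lambda(m)=\uL(m)$. We call $m=0$ a contact point if the second inequality is an equality, which requires $a>0$.

Put $B(m):=Ae^{\Psi(m)}$. By \eqref{Lam} and \eqref{subpoly}, for $0<m<m_1$,
\begin{equation}\label{rhoB}
\rho\ge cB/\tau,\qquad \rho\le CB/\tau\ \text{ at contact points},\qquad B\,m^\theta\le CA.
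\end{equation}
Since $\tau\ge m^{-\theta}$, we have $\rho\le CA$ at contact points. We take $A$ so small that $CA\le\rho_1$.

\step{Step 2: Upper bound for the radius.}
We claim that
\begin{equation}\label{rad}
r(m)^d\le C\,\bm^{1-\theta}/B(m)\qquad(0<m\le m_1/2).
\end{equation}
For $d=3$, $\Psi$ is bounded, and the claim follows from \eqref{vol}, \eqref{H}, \eqref{rhoB} and \eqref{b3}.

Let $d=2$. By \eqref{rhoB}, $Em\le Cm^{1-\theta}/B(m)$, so we may assume $r(m)^2>Em$. Let $m_0$ be the least $s\in[0,m]$ with $r(s)^2\ge Em$. By \eqref{Psi2} and \eqref{en}, for $s\in[m_0,m]$,
\[
|\Psi(s)-\Psi(m)|\le\int_{m_0}^m\frac{|u|}r\,ds'\le E^{1/2}\Big(\frac m{Em}\Big)^{1/2}=1.
\]
Hence $1/\rho(s)\le C\tau(s)/B(m)$ on $(m_0,m]$. If $m_0>0$, then $r(m_0)^2=Em$. If $m_0=0$, then $r(m_0)^2=a^2\le C\ep/B(m)$ by \eqref{H}. In both cases \eqref{rad} follows from \eqref{vol} and \eqref{b3}.

\step{Step 3: Lower bound for the source.}
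Let $m\ge0$ be a contact point with $K\bm\le m_1/2$. We claim that, if $\alpha$ is small, then either
\begin{equation}\label{alt1}
\Pi(m)\ge\frac1{K\bm},
\end{equation}
or
\begin{equation}\label{alt2}
\Pi(m)\ge\frac c\alpha\,B(m)^p\,\bm^{-\alpha}\qquad\text{and}\qquad B(m)^p\ge c(\alpha)A^p\,\bm^{\alpha/2}.
\end{equation}

If $d=2$ and $|\Psi(s)-\Psi(m)|>1$ for some $s\in[m,K\bm]$, then \eqref{alt1} follows from \eqref{Psi2} and the Cauchy-Schwarz inequality. In all other cases, $B(s)\cong B:=B(m)$ on $[m,K\bm]$. Taking $s=\bm$ and using \eqref{subpoly}, we get the second inequality in \eqref{alt2}.

For $s\in[\bm,K\bm]$, \eqref{rhoB}, \eqref{b2} and \eqref{rad} give
\[
\rho(s)\ge cBs^\theta,\qquad r(s)^d\le Cs^{1-\theta}/B.
\]
On the other hand, $\rho(m)\le CB\bm^\theta$. This follows from \eqref{rhoB} and \eqref{b1} if $m>0$, and it is trivial if $m=0$. Since $\theta\ge\frac15$, there is a constant $K_0\ge1$, independent of $\alpha$, such that $\rho(s)\ge2\rho(m)$ for $K_0\bm\le s\le K\bm$. We require $K_0^\alpha\le2$. By Lemma \ref{l:hardy}, the relation $ds=\rho r^{d-1}dr$ and \eqref{theta},
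\begin{align*}
\Pi(m)&\ge\int_{r(m)}^{r(K\bm)}\rho_r^2\,\frac{dr}r\ge\int_{r(m)}^{r(K\bm)}\frac{(\rho-\rho(m))^2}{r^3}\,dr
\ge\frac14\int_{K_0\bm}^{K\bm}\frac{\rho(s)}{r(s)^{d+2}}\,ds\\
&\ge cB^p\int_{K_0\bm}^{K\bm}s^{-1-\alpha}ds=cB^p\,\bm^{-\alpha}\,\frac{K_0^{-\alpha}-\frac14}\alpha\ge\frac c{4\alpha}B^p\,\bm^{-\alpha}.
\end{align*}
This proves the claim.

\step{Step 4: The source dominates the diffusion.}
At a contact point $m>0$, the function $\Lambda-\uL$ has a minimum. Thus $\Lambda_m=\uL_m$ and $\Lambda_{mm}\ge\uL_{mm}$. By \eqref{scalar}, \eqref{b4} and $0\le1-g\le2\rho^3$,
\begin{equation}\label{contact}
\Lambda_t\ge\Pi+c_0-\Gamma,\qquad \Gamma:=C\Big(\frac{\rho^4r^{2d-2}}{\ell^2}+\frac{\rho^3r^{d-2}}\ell\Big).
\end{equation}
At $m=0$ we put $\Gamma:=0$.

If $0<m\le m_1/2$, then $\ell=m$ and $\rho\le CB(m)\bm^\theta(m/\bm)^{2/3}$. Using \eqref{rad} and \eqref{theta}, we get
\begin{equation}\label{G1}
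\Gamma\le C_1B(m)^p\,\bm^{-\alpha}(m/\bm)^{2/3}.
\end{equation}
By \eqref{subpoly}, $B(m)^p\le CA^pm^{-1/4}$, so \eqref{G1} implies
\begin{equation}\label{G2}
\Gamma\le CA^p\,\bm^{-1/2}.
\end{equation}
If $m>m_1/2$, then $|\Psi|\le C$, $r\le R$ and $\tau\ge\ell^{-1/2}$. Hence $\rho\le CA\ell^{1/2}$ and $\Gamma\le CA^3$. So \eqref{G2} holds at every contact point.

We now fix $\alpha$ so small that Step 3 applies and the constant $c/\alpha$ in \eqref{alt2} exceeds $C_1+1$. This fixes $K$. For $A$ small enough, there are three cases.
\begin{enumerate}
\item If $K\bm>m_1/2$, then \eqref{G2} gives $\Gamma\le c_0/2$, and $\bm$ is bounded below.
\item If $K\bm\le m_1/2$ and \eqref{alt1} holds, then \eqref{G2} gives $\Pi-\Gamma\ge1/(2K\bm)$.
\item If $K\bm\le m_1/2$ and \eqref{alt2} holds, then \eqref{G1} gives
\[
\Pi-\Gamma\ge B(m)^p\bm^{-\alpha}\ge c(\alpha)A^p\bm^{-\alpha/2}.
\]
\end{enumerate}
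Consequently there is $c_1=c_1(\alpha,A)>0$ such that, at every contact point,
\begin{equation}\label{net}
\Pi+c_0-\Gamma\ge c_1\,\bm^{-\alpha/2}.
\end{equation}

\step{Conclusion.}
At $t=0$ we have $|\Psi|\le2R\|\rho_0u_0\|_{L^\infty}$, so $\Lambda\ge\log\rho_0-C$. By \eqref{sigma}, at all times $t<T_0$,
\begin{equation}\label{below}
\uL\le\log\frac A{\ep\sigma}\le\log\rho_0+\frac12\log V+\log\frac A\ep.
\end{equation}
Decreasing $A$ once more, we make both inequalities in \eqref{H} strict at $t=0$. Finally, we choose $b<c_1$ so small that the constant $Cb$ in \eqref{b5} is less than $c_1$. Then $T_0$ depends only on the quantities allowed in Theorem \ref{t:2d} and, if $d=3$, on $D$.

Let $T<\min(T^*,T_0)$. On $[0,T]$ the function $\Psi$ is bounded, and $\rho\ge c(T)\rho_0$ by \eqref{flow}. Since $V(m)\to0$ as $m\to0$, \eqref{below} shows that $\Lambda-\uL\to+\infty$ as $m\to0$, uniformly on $[0,T]$. The same holds as $m\to m_1$, because $\tau\to\infty$ there.

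Hence, if the inequalities \eqref{H} do not remain strict on $[0,T]$, there is a first time $t_1>0$ with a contact point $m$, and \eqref{H} holds at $t_1$. If $m>0$, then $\Lambda_t\le\uL_t$ at $(t_1,m)$. This contradicts \eqref{contact}, \eqref{net} and \eqref{b5}. If $m=0$, then at $t_1$
\[
-\frac d{dt}\log\big(a^de^{\Psi(t,0)}\big)\le-\frac{\ep'}\ep=b\,\ep^{-\alpha/2},
\]
which contradicts \eqref{cavity} and \eqref{net}. Thus \eqref{H} holds for all $t<\min(T^*,T_0)$.

Suppose now that $T^*>T_0$. Then $\Psi$ is bounded on $[0,T_0]$. Letting $t\to T_0$ in \eqref{rhoB} and using \eqref{b2}, we find $c_2>0$ such that
\[
\rho(T_0,m)\ge c_2m^\theta\qquad(0<m\le m_1/2).
\]
On the other hand, $\rho(T_0)$ vanishes at $x=0$ by \eqref{flow}, and $L:=\|\nabla\rho(T_0)\|_{L^\infty}$ is finite. So $\rho\le Lr$, and
\[
\rho(T_0,m)^{d+1}=(d+1)\int_0^{r}\rho^d\rho_s\,ds\le(d+1)L^d\int_0^{r}\rho s^{d-1}ds=(d+1)L^dm.
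\]
Since $(d+1)\theta<1$, these two bounds are incompatible as $m\to0$. Therefore $T^*\le T_0$. This proves Theorem \ref{t:2d}. For $d=3$ we have shown that \eqref{D} implies $T^*<\infty$, which is Theorem \ref{t:3d}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:small}]
Let $\phi\in C_c^\infty(\R^2)$ be radial and nonincreasing, with $\phi(0)=1$ and $0\le\phi<1$ elsewhere. Set
\[
\rho_0(x):=\rho_*\Big(1-\frac1J\sum_{j=J+1}^{2J}\phi(2^jx)\Big),\qquad u_0:=0.
\]
These data are admissible and have a central vacuum, so $T^*\le T_0$. Let $\dot\Delta_k$ be the Littlewood-Paley operators and $\gamma_k:=2^k\|\dot\Delta_k\phi\|$. Then $(\gamma_k)\in\ell^1$ and $2^k\|\dot\Delta_k(\phi(2^j\cdot))\|=\gamma_{k-j}$. By Young's inequality and scaling,
\[
\|\rho_0-\rho_*\|_{\dot B^1_{2,q}}\le CJ^{\frac1q-1},\qquad \|\rho_0-\rho_*\|_{\dot B^0_{2,1}}\le C2^{-J}.
\]
The case $q=2$ shows that the energy is $O(1/J)$. This proves (i).

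Suppose that (ii) fails along a sequence $\eta\to0$. By Lemma \ref{l:LV}, $\cE(0)$ is bounded along this sequence. Since $N$ is bounded, \eqref{e4} is a linear differential inequality. It bounds all the norms in the definition of a strong solution, uniformly in $\eta$. By \eqref{flow} and Lemma \ref{l:smooth}, $T_\eta>T_0+1$. A subsequence then converges to a strong solution on $[0,T_0+1]$ with data $(\rho_0,0)$, contrary to (i).
\end{proof}

\section{Appendix}

\subsection{Calculus facts}
\begin{lem}\label{l:poincare}
Let $d=2,3$, $\rho\ge0$ and $\rho-\rho_*\in L^2$. For $v\in H^1$,
\[
\|v\|_{H^1}\le C(\|\sqrt\rho\,v\|+\|\nabla v\|),
\]
where $C$ depends only on $\rho_*$ and a bound for $\|\rho-\rho_*\|$.
\end{lem}
\begin{proof}
We have $\rho_*\|v\|^2\le\|\sqrt\rho\,v\|^2+\|\rho-\rho_*\|\|v\|_{L^4}^2$ and $\|v\|_{L^4}^2\le C\|v\|^{2-d/2}\|\nabla v\|^{d/2}$. The claim follows from Young's inequality.
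\end{proof}

The first estimate below is due to P.-L. Lions and C. Villani \cite{LV}. The quotients are set equal to zero where $\rho=0$.

\begin{lem}\label{l:LV}
Let $d=2,3$, $\rho\ge0$ and $\rho-\rho_*\in H^3$. Then
\[
\Big\|\frac{|\nabla\rho|^2}\rho\Big\|\le C\|\nabla^2\rho\|,\qquad \Big\|\frac{\nabla\rho}{\sqrt\rho}\Big\|\le C(\rho_*)\|\rho-\rho_*\|_{H^2}.
\]
\end{lem}
\begin{proof}
For $\eta>0$, an integration by parts gives
\[
\int\frac{|\nabla\rho|^4}{(\rho+\eta)^2}=\int\frac{\dv(|\nabla\rho|^2\nabla\rho)}{\rho+\eta}\le C\|\nabla^2\rho\|\,\Big\|\frac{|\nabla\rho|^2}{\rho+\eta}\Big\|.
\]
Letting $\eta\to0$ proves the first estimate. For the second, use the first one and the Cauchy-Schwarz inequality on the set $\{\rho<\rho_*/2\}$, whose measure is at most $4\rho_*^{-2}\|\rho-\rho_*\|^2$. On its complement the bound is clear.
\end{proof}

\begin{lem}\label{l:hardy}
If $0<r_0<r_1$, $F\in C^1([r_0,r_1])$ and $F(r_0)=0$, then
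\[
\int_{r_0}^{r_1}F^2r^{-3}dr\le\int_{r_0}^{r_1}(F')^2r^{-1}dr.
\]
\end{lem}
\begin{proof}
Integrating by parts, the left side is at most $\int FF'r^{-2}dr$. Apply the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Smooth solutions away from vacuum}
\begin{lem}\label{l:smooth}
Let $\inf\rho_0>0$ and $(\rho_0-\rho_*,u_0)\in H^\infty$. Then \eqref{NSK} has a unique maximal solution with $(\rho-\rho_*,u)\in C^\infty([0,T);H^\infty)$ and $\inf_x\rho>0$. If $T<\infty$, then
\[
\sup_{t<T}\big(N+\|1/\rho\|_{L^\infty}\big)+\int_0^T\|\nabla u\|_{L^\infty}dt=\infty.
\]
\end{lem}
\begin{proof}
For large $s$, it is classical that \eqref{NSK} is locally solvable in $H^{s+1}\times H^s$, on an interval depending only on the norm of the data and on $\inf\rho_0$; see \cite{HL1,HL2,DD}. The sign of $P'$ plays no role in this.

For the criterion, suppose that $N+\|1/\rho\|_{L^\infty}$ is bounded. Divide the momentum equation by $\rho$, apply $\partial^\beta$ with $|\beta|\le s$, and test with $\rho\,\partial^\beta u$. Apply $\partial^\beta$ to the continuity equation and test with $(1-\kappa\Delta)\partial^\beta\rho$, replacing $\rho$ by $\rho-\rho_*$ when $\beta=0$. The terms containing $\rho\,\partial^\beta u\cdot\nabla\Delta\partial^\beta\rho$ cancel. By Moser's inequalities, the commutators are bounded in $L^2$ by
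\[
C\|u\|_{H^{s+1}}+C(1+\|\nabla u\|_{L^\infty})\big(\|\rho-\rho_*\|_{H^{s+1}}+\|u\|_{H^s}\big).
\]
The first term is absorbed by the viscosity. Hence a functional $X_s\cong\|\rho-\rho_*\|_{H^{s+1}}^2+\|u\|_{H^s}^2$ satisfies $X_s'\le C(1+\|\nabla u\|_{L^\infty})X_s$, and Gronwall's lemma concludes the proof.
\end{proof}

\end{document}
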